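\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{cite,microtype}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{A Counting Proof of the Lower Bound for\\ Non-Adaptive Shortest Path Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved that, whenever $n\le m\le n(n-1)$, some directed graph with $n$ vertices and $m$ edges forces every deterministic or randomized non-adaptive relaxation algorithm for single-source shortest paths to take $\Omega(mn/\log n)$ steps, and $\Omega(mn)$ steps if $m=\Omega(n^{1+\varepsilon})$. We give a short, self-contained proof that replaces his routing networks by a count: a suitable graph has many more Hamiltonian paths than a short relaxation sequence can contain. The argument is the same at every density and loses no logarithm. It gives $\Omega(mn)$ throughout the range, for deterministic and randomized algorithms alike.
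\end{abstract}

\section{Introduction}

A \emph{relaxation algorithm} computes distances from a source vertex $s$ in a weighted directed graph by maintaining a tentative distance $D[v]$ for each vertex~$v$. At the start $D[s]=0$ and all other tentative distances are infinite. A step \emph{relaxes} an edge $u\to v$ by the assignment
\[
D[v]\leftarrow\min\bigl\{D[v],\,D[u]+\operatorname{length}(u\to v)\bigr\}.
\]
The algorithm is \emph{non-adaptive} if it chooses its whole sequence of edges, possibly at random, knowing the graph and the source but nothing about the weights. Our graphs have no loops or parallel edges, although $u\to v$ and $v\to u$ may both be present.

The standard example is the Bellman--Ford algorithm~\cite{Bel,ForFul,Moo}. Eppstein~\cite{Epp} showed that no non-adaptive relaxation algorithm beats it in the worst case by more than a logarithmic factor, or by more than a constant factor on sufficiently dense graphs. Our purpose is to give a simpler proof of this theorem.

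\subsection{Known Bounds}

On a graph with $n$ vertices and $m$ edges, $n-1$ passes through the edge list suffice, for a total of $O(mn)$ steps. On complete directed graphs, Yen's ordering~\cite{Yen} takes $\bigl(\tfrac12+o(1)\bigr)n^3$ steps. Its randomized version, due to Bannister and Eppstein~\cite{BanEpp}, is correct with high probability after $\bigl(\tfrac13+o(1)\bigr)n^3$ steps.

Eppstein's lower bounds for complete graphs are $\bigl(\tfrac16-o(1)\bigr)n^3$ in the deterministic case and $\bigl(\tfrac1{12}-o(1)\bigr)n^3$ in the randomized case. His main theorem covers both cases and all $m$ with $n\le m\le n(n-1)$. It gives $\Omega(mn/\log n)$ in general, and $\Omega(mn)$ if $m=\Omega(n^{1+\varepsilon})$ for a fixed $\varepsilon>0$.

His proof draws a random sequence of disjoint edges from a biregular graph and links them into a path through a rearrangeable non-blocking network. Each of the two bounds needs its own family of networks. The first is quoted from the switching literature, and the second is built by iterating a construction of Clos, whose correctness rests on K\H{o}nig's edge coloring theorem. The logarithm arises because a network that routes all permutations of $c$ terminals needs $\Omega(c\log c)$ edges. Eppstein asked whether it can be removed from the lower bound.

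\subsection{The New Proof}

We prove the following, using only weights zero and one.
\begin{itemize}
\item For every $m$ with $n\le m\le n(n-1)$, there is a graph on which $\Omega(mn)$ steps are necessary, even for a randomized algorithm with only constant success probability (Theorem~\ref{thm:main}). This contains both parts of Eppstein's main theorem.
\item On complete graphs, his constants $\tfrac16$ and $\tfrac1{12}$ come from the maximum and the mean of a single sum of independent random variables (Theorem~\ref{thm:complete}). This is a condensed form of his argument, included so that all three of his theorems are covered.
\end{itemize}

The proof of Theorem~\ref{thm:main} consists of one union bound and one encoding of a path. It uses no routing, recursion, or minimax theorem, and does not analyze how long any edge waits to be relaxed. It relies on nothing beyond the estimates $k!\ge(k/e)^k$ and $\binom ak\le(ea/k)^k$. In exchange, the graph is not explicit and the constant factor, which we have not optimized, is very small.

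\subsection{Related Work}

The closest results, and the sources of the ideas we use, are as follows.
\begin{itemize}
\item Hu and Kozma~\cite{HuKoz} raised the deterministic constant for complete graphs to the optimal $\tfrac12$, by reduction to a theorem of Kleitman and Kwiatkowski~\cite{KleKwi} on sequences containing all permutations. Their bound does not cover sparse graphs or randomized algorithms.
\item Atalig et al.~\cite{Ata} and Gushin~\cite{Gus} extended lower bounds of this kind to algorithms with limited adaptivity, which we do not consider.
\item Frisk et al.~\cite{Fri} report a tight bound of order $(p+1)mn$ for relaxation algorithms that evaluate linear Datalog$^\circ$ programs over $p$-stable semirings. Their Appendix~G treats arbitrary $m$ for $p=0$ by a recursive construction of sparse graphs. We know that appendix only from its summary. In view of it we claim no priority for the order of growth $mn$ itself; our contribution is the counting proof.
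\item Our encoding adapts a known way of counting walks in a graph of small degeneracy, used by Devroye et al.~\cite[Lemma~5]{Dev}: read each walk in the direction in which at least half of its steps have few choices. Here the graph of small degeneracy changes along the walk, and there is no bound on the maximum degree.
\item The union bound showing that small vertex sets in a random graph span few edges is standard in the study of expanders~\cite{HLW}. Conditioning on a planted solution is also a standard device. The weights in Lemma~\ref{lem:paths} are Eppstein's, and the use of ranks in Theorem~\ref{thm:complete} resembles Hunter's analysis of permutations contained in a word~\cite{Hun}.
\end{itemize}

\section{Lower Bounds for Complete Graphs}

We begin by reducing the problem, on any graph, to counting. This reduction is the only part of this section that the main theorem needs. A sequence of edges \emph{contains} a path if the edges of the path, in order, form a subsequence of it, not necessarily a contiguous one.

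\begin{lemma}
\label{lem:paths}
Let $\mathcal P$ be a nonempty family of simple paths from the source of a directed graph. Suppose that every sequence of at most $T$ edges contains at most $\delta|\mathcal P|$ of them. Then for every deterministic or randomized non-adaptive relaxation algorithm there are weights in $\{0,1\}$ for which the probability that all distances are correct within $T$ steps is at most~$\delta$.
\end{lemma}

\begin{proof}
For $P\in\mathcal P$, give weight zero to the edges of $P$ and weight one to the rest. By induction on the steps, a finite value $D[v]$ is always the length of a walk from $s$ to $v$ whose edges have been relaxed in order. The only walk of length zero from $s$ to the end of $P$ is $P$ itself. Thus the distances can be correct only if the steps made so far contain~$P$.

Now choose $P$ uniformly from $\mathcal P$. The first $T$ steps of the algorithm are independent of $P$, so they contain it with probability at most~$\delta$. By averaging, the same bound holds for some fixed~$P$.
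\qed
\end{proof}

\begin{theorem}[Eppstein~\cite{Epp}]
\label{thm:complete}
On the complete directed graph with $n$ vertices, a non-adaptive relaxation algorithm needs $\bigl(\tfrac16-o(1)\bigr)n^3$ steps if it is deterministic, and $\bigl(\tfrac1{12}-o(1)\bigr)n^3$ steps if it is randomized and has success probability bounded away from zero.
\end{theorem}

\begin{proof}
For $j=1,\dots,\lfloor(n-1)/2\rfloor$, choose $f_j$ uniformly from the $a_j=(n-2j+1)(n-2j)$ edges that avoid $s$ and the endpoints of $f_1,\dots,f_{j-1}$. Let $P$ be the simple path that starts at $s$ and visits the tail and head of $f_1$, then those of $f_2$, and so on.

Fix a sequence $\sigma$, and extend it by repeating the list of all edges forever. Put $t_0=0$, and let $t_j$ be the first position after $t_{j-1}$ that holds~$f_j$. Sort the $a_j$ candidates for $f_j$ by their first occurrences after $t_{j-1}$, and let $R_j$ be the rank of~$f_j$. Then $t_j-t_{j-1}\ge R_j$, so $\sigma$ can contain $P$ only if its length is at least $R=\sum_jR_j$.

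Whatever the earlier choices were, $R_j$ is uniform on $\{1,\dots,a_j\}$, so the ranks are independent. With positive probability $R$ equals $A=\sum_j a_j=n^3/6+O(n^2)$, which by Lemma~\ref{lem:paths} gives the deterministic bound. Also, $R$ has mean at least $A/2$ and variance at most~$n^5$. By Chebyshev's inequality, a sequence of length at most $A/2-n^{11/4}$ contains $P$ with probability at most $n^{-1/2}$, and Lemma~\ref{lem:paths} gives the randomized bound.
\qed
\end{proof}

\section{Lower Bounds for Incomplete Graphs}

We will apply Lemma~\ref{lem:paths} to all Hamiltonian paths from the source. In a random graph of average out-degree $d$, their expected number corresponds to about $d/e$ choices per edge of the path. On the other hand, if we cut a short relaxation sequence into $n$ blocks, each block holds only a small fraction of the edges. These edges can be shared among their endpoints so that every vertex receives far fewer than~$d$. A path that follows the blocks in order then has too few choices.

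We first work with convenient parameters. Let $r$ and $n$ be positive integers, and suppose that
\begin{equation}
\label{eq:parameters}
d=10^4r<n,\qquad m=dn.
\end{equation}
Write $\ell=n-1$ for the number of edges in a Hamiltonian path, and let $\gamma=10^{-14}$.

\begin{definition}
A set of edges is \emph{thin} if each of its edges can be assigned to one of its two endpoints, its \emph{owner}, so that no vertex owns more than $6r$ edges.
\end{definition}

\begin{lemma}
\label{lem:many}
Under \eqref{eq:parameters}, there is a directed graph with $n$ vertices and $m$ edges that has at least $\tfrac12(d/3)^\ell$ Hamiltonian paths from its source, and in which every set of at most $3\gamma m$ edges is thin.
\end{lemma}

\begin{proof}
Fix the vertices and the source, and let $G$ consist of a uniformly random set of $m$ of the $n\ell$ possible edges. Each of the $\ell!$ possible Hamiltonian paths from the source lies in $G$ with probability at least $\bigl((m-n)/(n\ell)\bigr)^\ell$. Their expected number in $G$ is therefore at least
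\[
\ell!\left(\frac{d-1}{\ell}\right)^{\ell}\ge\left(\frac{d-1}{e}\right)^{\ell}\ge\left(\frac d3\right)^{\ell}.
\]

Call a set of $k$ vertices \emph{crowded} if $1\le k\le10^{-10}n$ and it spans more than $3rk$ edges of~$G$. Condition on one Hamiltonian path $P$ lying in~$G$. Any $j$ given edges outside $P$ are then all present with probability at most $p^j$, where $p=m/(n\ell)\le2d/n$. A crowded set of size $k$ spans fewer than $k$ edges of $P$, and hence at least $2rk$ other edges. The conditional probability that such a set exists is at most
\[
\binom nk\binom{k^2}{2rk}p^{2rk}
\le\left[\frac{en}{k}\left(\frac{10^4ek}{n}\right)^{2r}\right]^k
\le\left[\frac{10^8e^3k}{n}\right]^k
\le3^{-k}.
\]
In the middle step we lowered the exponent $2r$ to $2$, as we may because $10^4ek/n<1$. Summing over $k$, the conditional probability that there is no crowded set is at least $\tfrac12$, for every~$P$. So if we count Hamiltonian paths only when $G$ has no crowded set, the expected count is still at least $\tfrac12(d/3)^\ell$. Fix a graph with no crowded set and with at least this many paths.

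Let $W$ be a nonempty set of at most $3\gamma m=3r\cdot10^{-10}n$ of its edges, with $k$ endpoints in all. If every endpoint met more than $6r$ edges of $W$, we would have $|W|>3rk$, hence $k<10^{-10}n$, and the endpoints would form a crowded set. So some endpoint meets at most $6r$ edges of~$W$. Make it their owner, delete them from $W$, and repeat. This shows that $W$ is thin.
\qed
\end{proof}

\begin{lemma}
\label{lem:few}
Under \eqref{eq:parameters}, let $\sigma$ be a sequence of edges of a directed graph with $n$ vertices and $m$ edges. If $\sigma$ can be cut into $n$ consecutive, possibly empty blocks, each using a thin set of edges, then $\sigma$ contains at most $2n(d/4)^\ell$ Hamiltonian paths.
\end{lemma}

\begin{proof}
For each block, fix the owners of its edges, and number the edges owned by each vertex with distinct labels from $\{1,\dots,6r\}$.

Let $P$ be a Hamiltonian path contained in $\sigma$, and fix one occurrence of it. This places each edge of $P$ in a block, where it has an owner and a label. Traverse $P$ forwards if at least half of its edges are owned by their tails, and backwards otherwise. Either way, at most $h=\lfloor\ell/2\rfloor$ of its edges are owned by the endpoint that the traversal reaches second. Let $F$ be a set of exactly $h$ edges of $P$ that includes all of these. Record the following data:
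\begin{itemize}
\item the direction and the first vertex of the traversal, with at most $2n$ possibilities;
\item the number of edges of $P$ in each block, with at most $\binom{\ell+n-1}{\ell}=\binom{2\ell}{\ell}\le4^\ell$ possibilities;
\item the unordered set $F$, with at most $\binom mh\le(em/h)^h\le(6d)^h$ possibilities, since $h\ge(n-2)/2$ and $n>10^4$;
\item the labels of the other edges of $P$, in the order of traversal, with at most $(6r)^{\ell-h}$ possibilities.
\end{itemize}

The record determines $P$. Indeed, suppose that we have retraced the traversal as far as a vertex~$v$. If $F$ has an edge leading on from $v$ in the direction of traversal, then this is the next edge, because $P$ visits $v$ only once. Otherwise the next edge is not in $F$, so $v$ owns it. The counts tell us its block, and the next unused label identifies it among the edges that $v$ owns in that block.

As $r=10^{-4}d$ and $\ell-h\ge\ell/2$, the number of records is at most
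\[
2n\cdot4^\ell(6d)^h(6r)^{\ell-h}
=2n\,(24d)^\ell\,10^{-4(\ell-h)}
\le2n\left(\frac{24d}{100}\right)^{\ell},
\]
which is less than $2n(d/4)^\ell$.
\qed
\end{proof}

\begin{theorem}
\label{thm:main}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $m$ with $n\le m\le n(n-1)$, some directed graph with $n$ vertices, $m$ edges, and a specified source has the following property. For every deterministic or randomized non-adaptive relaxation algorithm, there are weights in $\{0,1\}$ for which the probability that all distances are correct within $cmn$ steps is at most $2^{-\Omega(n)}$. In particular, deterministic and high-probability randomized algorithms both need $\Omega(mn)$ steps.
\end{theorem}

\begin{proof}
Suppose first that \eqref{eq:parameters} holds for some $r$, and take the graph of Lemma~\ref{lem:many}. A sequence of at most $\gamma mn$ edges can be cut into $n$ blocks of length at most $\lceil\gamma m\rceil$. For large $n$ this length is at most $3\gamma m$, so each block uses a thin set of edges. By Lemma~\ref{lem:few}, the fraction of the Hamiltonian paths from the source that the sequence contains is at most
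\[
\frac{2n(d/4)^\ell}{\frac12(d/3)^\ell}=4n\left(\frac34\right)^{n-1},
\]
and Lemma~\ref{lem:paths} completes this case.

Other values of $m$ and $n$ need only rounding. Put
\[
n'=\min\bigl\{n,\lfloor m/10^4\rfloor\bigr\},\qquad
r=\left\lfloor\frac{m}{10^4n'}\right\rfloor\ge1,\qquad
m'=10^4rn'.
\]
Then $\lfloor n/10^4\rfloor\le n'\le n$ and $m/2\le m'\le m$. Moreover $10^4r<n'$: if $n'=n$ this follows from $m\le n(n-1)$, and otherwise $r=1$ and $n'$ is large. Take the graph of Lemma~\ref{lem:many} for $n'$ and $m'$, and let $\mathcal P$ be its family of Hamiltonian paths from the source. Add vertices and edges arbitrarily until there are $n$ and $m$ of them. Deleting the added edges from a sequence does not change which paths of $\mathcal P$ it contains. So Lemma~\ref{lem:paths} applies to the enlarged graph, with $T=\gamma m'n'=\Omega(mn)$ and $\delta=4n'(3/4)^{n'-1}=2^{-\Omega(n)}$.
\qed
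\end{proof}

\section{Conclusions and Open Problems}

Together with the Bellman--Ford algorithm, Theorem~\ref{thm:main} shows that the worst-case number of non-adaptive relaxation steps is $\Theta(mn)$ for all $m$ with $n\le m\le n(n-1)$, with or without randomization. A hard graph does not have to route prescribed connections. It is enough for it to have many Hamiltonian paths and no small dense subgraph.

Our graphs come from an averaging argument. Is there an equally short proof of the randomized bound for an explicit family of bounded degree? Can the constant $c$ be brought anywhere near the constants known for complete graphs? On complete graphs themselves the deterministic constant is settled~\cite{HuKoz}. Is the randomized constant $\tfrac13$ of Bannister and Eppstein also optimal?

\end{document}
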